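\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\title[Exceptional collections on towers of projective bundles]
{Exceptional collections on towers of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\kk}{\mathbf k}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
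\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We characterize the smooth projective varieties that acquire a full exceptional collection on an iterated projective bundle. They are the varieties $X$ for which a finite direct sum of copies of $\Db(X)$ is the orthogonal to an exceptional collection in a category with a full exceptional collection. The main step is a general theorem on semiorthogonal decompositions of projective bundles. We deduce that, up to projective bundles, full exceptional collections descend along smooth blow-downs and standard flips whose centres have them, and exist on all varieties with a torus action with finitely many fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Full exceptional collections were first found on projective spaces by A.~Beilinson \cite{Be}. They are now known on all smooth projective toric varieties \cite{Kaw} and on all rational homogeneous spaces \cite{SvdK}, and by D.~Orlov's theorems \cite{Or1} they pass to projective bundles and to blow-ups along centres that have them. Two conjectures predict many more. B.~Dubrovin's conjecture \cite{Du}, in the form without the Fano hypothesis, says that a full exceptional collection exists exactly when the big quantum cohomology is generically semisimple. V.~Lunts conjectured \cite[Conjecture 1.2]{EL} that it exists exactly on Tate varieties, which are those assembled from affine spaces by cutting and pasting. The examples of X.~Lin, N.~Zhang and S.~Zhang \cite{LZZ} show that a variety with a full exceptional collection need not be Tate, or even stably rational. Whether Tate varieties have such collections remains open.

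One obstacle to constructing these collections is that Orlov's theorems work in only one direction. A blow-down, a flip or a variation of GIT quotient often presents the derived category of a variety as the orthogonal to an exceptional collection in a category that has a full one. Such an orthogonal need not contain any exceptional object \cite{Ku}, and it can be a phantom \cite{Kr}. On the other hand, the quantum cohomology of a blow-up or of a projective bundle decomposes into that of its constituents \cite{Ir, IK}. Dubrovin's conjecture thus predicts that full exceptional collections descend along blow-downs whose centres have them, and that their existence is insensitive to projective bundles. This raises a descent problem. If the orthogonal is the derived category of a variety, does it have a full exceptional collection?

We solve this problem up to projective bundles. Theorem \ref{th:main} states that some iterated projective bundle over a smooth projective variety $X$ has a full exceptional collection if and only if, for some $t\ge 1$, the category $\Db(X)^{\oplus t}$ is the orthogonal to an exceptional collection in a category with a full exceptional collection. The ambient category may be any smooth and proper dg category, with no geometric relation to $X$. In particular, the existence of such a projective bundle depends only on $\Db(X)$.

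The geometric input is Theorem \ref{th:reglue}. It says that an exceptional line bundle can be detached from a derived category and glued back in an arbitrary way, at the cost of three projective bundles. Projective bundles were used to realize prescribed gluings by Orlov \cite{Or2}, who embedded every category with a full exceptional collection into the derived category of a tower. An embedding requires control of only one of the copies of the base that a projective bundle creates. Theorem \ref{th:reglue} controls all of them. In Section \ref{sec:stable} we organize categories modulo exceptional objects into a group, and in Section \ref{sec:main} we prove the criterion. Section \ref{sec:appl} treats blow-downs, flips and torus actions.

We do not show that $X$ itself has a full exceptional collection, nor that every Tate variety satisfies the criterion. Thus Dubrovin's conjecture and the remaining half of Lunts's conjecture are not settled here.

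\section*{Notation}

The ground field $\kk$ is algebraically closed of characteristic zero. Unless stated otherwise, varieties are smooth, projective and connected, and functors are derived. A \emph{category} is a smooth and proper, pretriangulated, idempotent complete dg category over $\kk$. Equivalences are quasi-equivalences, $\Hom^\bullet$ is the complex of morphisms, and $\sA\oplus\sB$ is the completely orthogonal sum.

For a vector bundle $V$ on $Y$, the projective bundle $\pi\colon\Pp(V)\to Y$ is normalized by $\pi_*\Oo(1)=V$. A \emph{tower} over $Y$ is a finite composition $Y'\to\dots\to Y$ of such morphisms. Pull-backs along towers are usually omitted from the notation.

\section{Preliminaries}

Our references are \cite{Bo, BK} for mutations and \cite{KL, Or2} for gluing.

In a semiorthogonal decomposition $\sD=\langle\sA_1,\dots,\sA_r\rangle$ one has $\Hom^\bullet(\sA_j,\sA_i)=0$ for $j>i$. Its terms are admissible, smooth and proper. Every object $F$ has a canonical filtration with factors $\pr_iF\in\sA_i$, its \emph{components}, and the functors $\pr_i$ are exact. For an admissible subcategory $\sA$ the left and right mutations are defined by the triangles
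\[
A\longrightarrow F\longrightarrow L_{\sA}F,\qquad R_{\sA}F\longrightarrow F\longrightarrow A',
\]
with $A,A'\in\sA$, $L_{\sA}F\in\sA^\perp$ and $R_{\sA}F\in{}^\perp\sA$. Mutating a term of a decomposition through its neighbour replaces it by an equivalent category. If $\Db(Y)=\langle\sA,\sB\rangle$, then Serre duality gives
\begin{equation}\label{eq:serre}
\Db(Y)=\langle\sB,\sA\otimes\omega_Y^{-1}\rangle=\langle\sB\otimes\omega_Y,\sA\rangle .
\end{equation}

A category $\langle\sA,\sB\rangle$ is determined by $\sA$, $\sB$ and the bimodule $\Hom^\bullet(\sA,\sB)$. Conversely, for any quasi-functor $\Phi\colon\sB\to\sA$ there is a category $\langle\sA,\sB\rangle$, the \emph{gluing} along $\Phi$, in which $\Hom^\bullet(A,B)=\Hom^\bullet_{\sA}(A,\Phi B)$.

\begin{definition}
For $G\in\sA$, let $\sA\{G\}=\langle\sA,E\rangle$ be the category obtained by gluing on an exceptional object $E$ with $\Hom^\bullet(A,E)=\Hom^\bullet(A,G)$ for $A\in\sA$.
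\end{definition}

Any category $\langle\sA,E\rangle$ with $E$ exceptional has this form, with $G$ the image of $E$ under the right adjoint of the inclusion of $\sA$. Shifting $G$ does not change $\sA\{G\}$. If $\sA$ is admissible in $\sA'$, then $\sA\{G\}$ is the subcategory of $\sA'\{G\}$ generated by $\sA$ and $E$.

We need two ways of rearranging a decomposition.

\begin{lemma}\label{lem:front}
Let $\sD=\langle\sA_1,\dots,\sA_r\rangle$ and $I\subset\{1,\dots,r\}$. Put $\sT=\langle\sA_i\rangle_{i\in I}$ and $\rho=R_{\sT}$. Then $\rho$ is fully faithful on $\sA_j$ for $j\notin I$, and
\[
{}^\perp\sT=\langle\rho\sA_j\rangle_{j\notin I}.
\]
For $F\in\sD$ the component of $\rho F$ in $\rho\sA_j$ is $\rho(\pr_jF)$. For $F\in\sA_j$ with $j\notin I$, the cone of $\rho F\to F$ lies in $\langle\sA_i\rangle_{i\in I,\,i>j}$.
\end{lemma}

\begin{proof}
Bring the terms $\sA_i$, $i\in I$, to the front by mutating each other term $\sA_j$ to the right through those with $i>j$. This changes an object of $\sA_j$ by an object of $\langle\sA_i\rangle_{i\in I,\,i>j}$ and sends it into ${}^\perp\sT$, so the composite mutation is $\rho$. The formula for the components follows by applying the exact functor $\rho$, which kills $\sT$, to the filtration of $F$.
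\end{proof}

\begin{lemma}\label{lem:slide}
Let $\sD=\langle\sR,E_1,\dots,E_n\rangle$, where the $E_a$ are exceptional and $\sR=\langle\sA_1,\dots,\sA_r\rangle$. Let $W_a\in\sR$ represent $\Hom^\bullet(-,E_a)$ on $\sR$, and let $1\le j_1<\dots<j_n\le r$. Then $\sD$ has a semiorthogonal decomposition with $r$ terms. The $j_a$-th term is equivalent to $\sA_{j_a}\{\pr_{j_a}W_a\}$, and the $j$-th term is $\sA_j$ for every other $j$.
\end{lemma}

\begin{proof}
For $a=1,\dots,n$ in turn, mutate $E_a$ to the left through $\sT_a=\langle\sA_j\rangle_{j>j_a}$. Since the $j_a$ increase, $E_a$ is adjacent to $\sT_a$ when its turn comes. The result is $E'_a=\Cone(T_a\to E_a)$, where $T_a\in\sT_a$ is the corresponding step of the filtration of $W_a$. For $A\in\sA_{j_a}$ we get
\[
\Hom^\bullet(A,E'_a)=\Hom^\bullet(A,\Cone(T_a\to W_a))=\Hom^\bullet(A,\pr_{j_a}W_a).
\]
So $\langle\sA_{j_a},E'_a\rangle$ is the required term.
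\end{proof}

\section{A theorem on projective bundles}\label{sec:reglue}

Orlov's theorem \cite{Or1} decomposes the derived category of a tower over $Y$ into copies of $\Db(Y)$. The next theorem gives decompositions into copies of other categories.

\begin{theorem}\label{th:reglue}
Let $Y$ be a variety with $\Db(Y)=\langle L,\sB\rangle$, where $L$ is an exceptional line bundle, and let $G$ be any object of $\sB$. There is a tower $f\colon Y'\to Y$ of three projective bundles such that $\Db(Y')$ has a semiorthogonal decomposition all of whose terms are equivalent to $\sB\{G\}$.

For one of the terms, the equivalence is given on $\sB$ by $f^*(-)\otimes M$, with $M$ a line bundle.
\end{theorem}

\begin{proof}
We first describe the effect of a single projective bundle.

\begin{lemma}\label{lem:bundle}
Let $\Db(Z)=\langle\sA_1,\dots,\sA_r\rangle$ for a variety $Z$. Let $i_1<\dots<i_n$ and $j_1<\dots<j_n$ be disjoint sets of indices, and suppose that $\sA_{i_a}$ is generated by an exceptional object $E_a$. Let $V$ be a vector bundle of rank $N\ge2$ with $\det V\simeq\omega_Z^{-1}$. Then $\omega_{\Pp(V)}\simeq\Oo(-N)$ and
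\[
\Db(\Pp(V))=\langle\sC,\sC(1),\dots,\sC(N-1)\rangle,
\]
where $\sC$ has a semiorthogonal decomposition into the categories
\[
\sA_{j_a}\{\pr_{j_a}(E_a\otimes V)\},\quad 1\le a\le n,
\]
and the categories $\sA_j$ with $j$ in neither set. Those of the latter with $j>i_n$ are embedded by pull-back.
\end{lemma}

\begin{proof}
The canonical bundle of $\Pp(V)$ is $(\omega_Z\otimes\det V)(-N)=\Oo(-N)$. Put $\sT=\langle E_1,\dots,E_n\rangle$ and $\sR={}^\perp\sT$. By Orlov's theorem and \eqref{eq:serre},
\begin{align*}
\Db(\Pp(V))&=\langle\sT,\sR,\sT(1),\sR(1),\dots,\sT(N-1),\sR(N-1)\rangle\\
&=\langle\sR,\sT(1),\sR(1),\dots,\sR(N-1),\sT(N)\rangle .
\end{align*}
Take $\sC=\langle\sR,\sT(1)\rangle$. With $\rho=R_{\sT}$, for $F\in\sR$ we have
\[
\Hom^\bullet_{\Pp(V)}(F,E_a(1))=\Hom^\bullet_Z(F,E_a\otimes V)=\Hom^\bullet_{\sR}(F,\rho(E_a\otimes V)).
\]
Now apply Lemmas \ref{lem:front} and \ref{lem:slide}.
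\end{proof}

The object $G$ need not be a component of a vector bundle on $Y$. It becomes one on the product with a projective space. Twisting by $L^{-1}$, we assume that $L=\Oo_Y$. After a shift, $G$ is a complex of vector bundles placed in degrees $0,\dots,s$, for some $s\ge1$. Let $Y_0=Y\times\Pp^{3s-1}$, and let $h$ be the hyperplane class.

\begin{lemma}\label{lem:syzygy}
There are vector bundles $U_-$ and $U_+$ on $Y_0$ and triangles
\begin{align*}
&G\longrightarrow U_-\longrightarrow K_-,&&K_-\in\langle\Db(Y)(-sh),\dots,\Db(Y)(-h)\rangle,\\
&K_+\longrightarrow U_+\longrightarrow G[s],&&K_+\in\langle\Db(Y)(h),\dots,\Db(Y)(sh)\rangle .
\end{align*}
\end{lemma}

\begin{proof}
Let $T$ be the tensor product of $G$ with the Koszul complex of the coordinates on $\Pp^{3s-1}$. It is a bounded exact complex of vector bundles, with the summand $G^a\otimes\Lambda^i\kk^{3s}\otimes\Oo(-ih)$ in degree $a-i$. Hence $U_-=\ker(T^0\to T^1)$ is a vector bundle, quasi-isomorphic to the complex $T^0\to T^1\to\cdots$. In this complex the summands with $i=0$ form the subcomplex $G$, and all others have $1\le i\le s$. This gives the first triangle. For the second, apply the construction to $G^\vee[-s]$ and dualize.
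\end{proof}

We start from the decomposition
\begin{equation}\label{eq:Y0}
\Db(Y_0)=\langle\Oo(-sh),\dots,\Oo((2s-1)h),\ \sB,\sB(h),\dots,\sB((3s-1)h)\rangle .
\end{equation}
Its first $3s$ terms generate a subcategory containing $\Oo(th)$ for all $t\in\mathbb Z$. We shall treat the last $2s$ copies of $\sB$ using $U_-$, and then the first $s$ copies using $U_+$.

Since $\Pic Y_0=\Pic Y\oplus\mathbb Zh$, we can choose $L_1\in\Pic Y$ and $t\in\mathbb Z$ so that
\[
V_1=U_-(2sh)\oplus L_1(sh)\oplus\Oo(th)
\]
has determinant $\omega_{Y_0}^{-1}$. For $s\le j<3s$ we have
\[
V_1((j-2s)h)=U_-(jh)\oplus L_1((j-s)h)\oplus\Oo((t+j-2s)h).
\]
By Lemma \ref{lem:syzygy}, this bundle is an iterated extension of $G(jh)$, of $\Oo((t+j-2s)h)$, and of objects of $\Db(Y)(ih)=\langle\Oo(ih),\sB(ih)\rangle$ with $0\le i<j$. So its component in $\sB(jh)$ with respect to \eqref{eq:Y0} is $G(jh)$, and all later components vanish.

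Let $Y_1=\Pp(V_1)$, let $N$ be the rank of $V_1$, and let $\xi$ be the class of $\Oo(1)$. Apply Lemma \ref{lem:bundle}, pairing $\Oo((j-2s)h)$ with $\sB(jh)$ for $s\le j<3s$. No object is changed by the mutations in its proof. Indeed, these line bundles already stand at the front of \eqref{eq:Y0}, and $\Oo((j-2s)h+\xi)$ is completely orthogonal to $\sB(ih)$ for $i>j$. The lemma therefore holds with
\[
\sC=\langle\Oo(sh),\dots,\Oo((2s-1)h),\ \sB,\dots,\sB((s-1)h),\ \sF_s,\dots,\sF_{3s-1}\rangle,
\]
where
\[
\sF_j=\langle\sB(jh),\Oo((j-2s)h+\xi)\rangle\simeq\sB\{G\}.
\]
Using \eqref{eq:serre}, move the last $s$ terms of $\sC((N-1)\xi)$ to the front. We obtain
\begin{equation}\label{eq:Y1}
\Db(Y_1)=\langle\sC',\sC'(\xi),\dots,\sC'((N-1)\xi)\rangle,
\end{equation}
where
\begin{multline}\label{eq:block}
\sC'=\langle\sF_{2s}(-\xi),\dots,\sF_{3s-1}(-\xi),\ \Oo(sh),\dots,\Oo((2s-1)h),\\
\sB,\dots,\sB((s-1)h),\ \sF_s,\dots,\sF_{2s-1}\rangle .
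\end{multline}
Each of the following is contained in a single term of \eqref{eq:block}:
\begin{equation}\label{eq:list}
\Oo(ih)\ \text{ and }\ \sB(ih)\ \text{ for }0\le i<2s,\qquad\Oo(\xi+ih)\ \text{ for }-s\le i<0 .
\end{equation}

Let $Q=\Oo^{\oplus3s}/\Oo(-h)$ be the tautological quotient bundle, so that $\det Q=\Oo(h)$. Choose $L_2\in\Pic Y$ and integers $p,q\ge0$ so that the bundle
\[
V_2=U_+(-sh)\oplus L_2\oplus\Oo(\xi-2sh)^{\oplus N}\oplus\Oo(-h)^{\oplus p}\oplus Q^{\oplus q}
\]
on $Y_1$ has determinant $\Oo(N\xi)=\omega_{Y_1}^{-1}$. Fix $0\le j<s$. The summands of $V_2((s+j)h)$ are as follows.
\begin{itemize}
\item[(a)] The bundle $U_+(jh)$ is an extension of $G(jh)[s]$ and objects of $\Db(Y)(ih)$ with $j<i\le j+s<2s$.
\item[(b)] The bundle $L_2((s+j)h)$ lies in $\Db(Y)((s+j)h)$.
\item[(c)] The bundle $\Oo(\xi+(j-s)h)$ occurs in \eqref{eq:list}.
\item[(d)] The bundles $\Oo((s+j-1)h)$ and $Q((s+j)h)$ lie in the subcategory generated by $\Oo((s+j-1)h)$ and $\Oo((s+j)h)$.
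\end{itemize}
By \eqref{eq:list}, the bundle $V_2((s+j)h)$ lies in $\sC'$, and its component in $\sB(jh)$ is $G(jh)[s]$.

Apply Lemma \ref{lem:bundle} to $V_2$ and to the refinement of \eqref{eq:Y1} given by \eqref{eq:block}. We pair $\Oo((s+j)h+b\xi)$ with $\sB(jh+b\xi)$ for $0\le j<s$ and $0\le b<N$. This pairing preserves the order, and each pair contributes copies of $\sB\{G[s]\}\simeq\sB\{G\}$. All remaining terms are twists of the $\sF_j$. Thus $Y'=\Pp(V_2)$ has the required decomposition. The term $\sF_{2s-1}((N-1)\xi)$ is embedded by pull-back, which gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:pairs}
There is a tower $F$ over a point such that $\Db(F)$ has a semiorthogonal decomposition all of whose terms are equivalent to $\Db(\kk)\oplus\Db(\kk)$.
\end{corollary}

\begin{proof}
Take $Y=\Pp^1$, $L=\Oo$, $\sB=\langle\Oo(1)\rangle$ and $G=0$.
\end{proof}

\section{Categories modulo exceptional objects}\label{sec:stable}

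The relation defined in this section is close to Orlov's notion of Krull--Schmidt partners \cite{Or3}, and the resulting group is a variant of the Grothendieck group of \cite{BLL}.

\begin{definition}
A \emph{stabilization} of a category $\sA$ is a category of the form $\sA\{G_1\}\cdots\{G_k\}$, $k\ge0$. Two categories are \emph{stably equivalent} if they have a common stabilization. A category is \emph{subexceptional} if it is admissible in a category with a full exceptional collection.
\end{definition}

By mutation, the stabilizations of $\sA$ are the categories having a semiorthogonal decomposition into $\sA$ and exceptional objects, in any order. Subexceptional categories were studied by A.~Efimov \cite{Ef}.

Stable equivalence is transitive. Indeed, if $\sA'$ and $\sA\{G_1\}\cdots\{G_k\}$ are stabilizations of $\sA$, then $\sA'\{G_1\}\cdots\{G_k\}$ is a stabilization of both. The same construction, with $\sA'\supset\sA$ a category with a full exceptional collection, shows that stable equivalence preserves subexceptionality. It is clearly compatible with direct sums.

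\begin{proposition}\label{prop:group}
If $\sC=\langle\sA,\sB\rangle$ and $\sA$ is subexceptional, then $\sC$ is stably equivalent to $\sA\oplus\sB$. The stable equivalence classes of subexceptional categories form an abelian group under $\oplus$.
\end{proposition}

\begin{proof}
Let $\sE=\langle\sS,\sA\rangle$ have a full exceptional collection. Write also $\sE=\langle\sA',\sS\rangle$, where $\sA'=L_{\sS}\sA\simeq\sA$. Let $\Phi\colon\sC\to\sE$ be the composition of the right adjoint $\sC\to\sA$, the inclusion $\sA\subset\sE$, and $L_{\sA'}$. Gluing along $\Phi$ gives a category
\[
\sD=\langle\sE,\sC\rangle=\langle\sA',\sS,\sA,\sB\rangle,
\]
which is a stabilization of $\sC$. Since $\Hom^\bullet(\sS,\sA')=0$, for $S\in\sS$ and $A\in\sA$ we have
\[
\Hom^\bullet_{\sD}(S,A)=\Hom^\bullet_{\sE}(S,L_{\sA'}A)=\Hom^\bullet_{\sE}(S,A).
\]
So the two middle terms of $\sD$ generate a category equivalent to $\sE$. The two outer terms are completely orthogonal, because $\Phi$ takes values in $\sA'^{\perp}$. Hence $\sD$ is also a stabilization of $\sA\oplus\sB$. Applied to $\sE=\langle\sA',\sS\rangle$, this shows that the class of $\sS$ is inverse to that of $\sA$.
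\end{proof}

\begin{definition}
A category has \emph{finite order} if it is subexceptional and its class in this group is torsion.
\end{definition}

Equivalently, $\sA$ has finite order if, for some $t\ge1$, a stabilization of $\sA^{\oplus t}$ has a full exceptional collection. Proposition \ref{prop:group} gives at once:

\begin{corollary}\label{cor:two}
If two of the categories $\sA$, $\sB$ and $\langle\sA,\sB\rangle$ have finite order, so does the third. A category with a semiorthogonal decomposition into $t\ge1$ copies of $\sA$ has finite order if and only if $\sA$ does.
\end{corollary}

\section{Full exceptional collections on towers}\label{sec:main}

In this section we prove the main result.

\begin{theorem}\label{th:main}
For a variety $X$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] Some tower of projective bundles over $X$ has a full exceptional collection.
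\item[(ii)] For some $t\ge1$, the category $\Db(X)^{\oplus t}$ is the orthogonal to an exceptional collection in a category with a full exceptional collection. In other words, $\Db(X)$ has finite order.
\end{itemize}
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from Orlov's theorem and Corollary \ref{cor:two}.

For the converse, call the passage from a category $\sB\{G\}$ to a category $\sB\{G'\}$ a \emph{regluing}. The \emph{depth} of a category is the least number of successive regluings that turn it into a category with a full exceptional collection, or $\infty$ if this is impossible. The subcategory $\sB$ may be chosen anew at each step. We first find a tower on which the depth is finite, and then lower the depth one step at a time.

\begin{lemma}\label{lem:start}
If $\Db(X)$ has finite order, there is a tower $Y$ over $X$ with $\Db(Y)=\langle\Oo_Y,\sD\rangle$, where $\Oo_Y$ is exceptional and $\sD$ has finite depth.
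\end{lemma}

\begin{proof}
By Proposition \ref{prop:group}, after replacing $X$ by $X\times\Pp^{t-1}$ we may assume that the class of $\Db(X)$ is zero. Hochschild homology is additive in semiorthogonal decompositions, so that of $\Db(X)$ is concentrated in degree zero. By the Hochschild--Kostant--Rosenberg theorem $H^q(X,\Oo_X)=0$ for $q>0$. Thus $\Oo_X$ is exceptional. The category $\sB={}^\perp\Oo_X$ has class zero, so some $\sB\{G_1\}\cdots\{G_k\}$ has a full exceptional collection. Its length is the rank of the Grothendieck group, hence at least $k$.

Take $Y=X\times\Pp^k$. Then $\sD={}^\perp\Oo_Y$ decomposes into $k$ exceptional objects and $k+1$ copies of $\sB$. We show by induction on $n$ that any category $\sD$ which decomposes into at least $k$ exceptional objects and $n$ copies of $\sB$ has finite depth. This is clear for $n=0$. For $n>0$, mutations bring the decomposition to the form $\langle\sD_0,\sB,E_1,\dots,E_k\rangle$, where $\sD_0$ collects the other terms. For $i=0,\dots,k$ we construct categories
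\[
\sD^{(i)}=\langle\sD_0,\sB,E_{i+1},\dots,E_k,C_1,\dots,C_i\rangle
\]
with $\sD^{(0)}=\sD$ and $\langle\sB,C_1,\dots,C_i\rangle\simeq\sB\{G_1\}\cdots\{G_i\}$. To obtain $\sD^{(i+1)}$, take the subcategory of $\sD^{(i)}$ generated by all terms but $E_{i+1}$, and glue on $C_{i+1}$ along $G_{i+1}\in\langle\sB,C_1,\dots,C_i\rangle$. This is a regluing, as one sees by mutating $E_{i+1}$ to the far right. The category $\sD^{(k)}$ decomposes into at least $k$ exceptional objects and $n-1$ copies of $\sB$, so the induction hypothesis applies.
\end{proof}

Theorem \ref{th:reglue} performs one regluing but produces many copies of the result. For the process to terminate, the next regluing must be carried out in all these copies at once, with a single exceptional object. The following lemma does so when the old gluings are trivial.

\begin{lemma}\label{lem:parallel}
Let $\sD=\langle\sC_1,\dots,\sC_r\rangle$, where $\sC_j=\sB_j\oplus\langle E_j\rangle$ with $E_j$ exceptional, and let $G_j\in\sB_j$. There is an object $W\in\sD$ such that $\sD\{W\}$ has a semiorthogonal decomposition into one exceptional object and the categories $\sB_1\{G_1\},\dots,\sB_r\{G_r\}$.
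\end{lemma}

\begin{proof}
Put $\sR=\langle\sB_1,\dots,\sB_r\rangle$ and $E'_j=R_{\sR}E_j$. By Lemma \ref{lem:front},
\[
\sD=\langle\sR,E'_1,\dots,E'_r\rangle,
\]
and there are triangles $E'_j\to E_j\to K_j$ with $K_j\in\langle\sB_i\rangle_{i>j}$. Let $g\colon\sD\to\sR$ be the right adjoint of the inclusion, and let $\pr_j$ denote the components in $\sR$. Since $\Hom^\bullet(\sB_i,E_j)=0$ for $i\ge j$, the object $g(E_j)$ lies in $\langle\sB_i\rangle_{i<j}$. Also $g(K_j)=K_j$. Therefore
\begin{equation}\label{eq:zero}
\pr_j\,g(E'_j)=0 .
\end{equation}

The objects $Z_j=L_{\langle E'_1,\dots,E'_{j-1}\rangle}E'_j$ satisfy $\Hom^\bullet(E'_i,Z_j)=\kk$ for $i=j$ and $0$ otherwise. Put
\[
W=\bigoplus_{j=1}^r\,(L_{\sR}Z_j\oplus G_j).
\]
As $\Hom^\bullet(E'_j,\sR)=0$ and $g\circ L_{\sR}=0$, we have
\[
\Hom^\bullet(E'_j,W)=\kk\quad\text{for all }j,\qquad g(W)=G_1\oplus\dots\oplus G_r .
\]
Write $\sD\{W\}=\langle\sD,C\rangle$. Up to a shift, the right mutation of $E'_j$ through $C$ is $C_j=\Cone(E'_j\to C)$. Thus
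\[
\sD\{W\}=\langle\sR,C,C_1,\dots,C_r\rangle=\langle L_{\sR}C,\sR,C_1,\dots,C_r\rangle .
\]
On $\sR$, the functor $\Hom^\bullet(-,C_j)$ is represented by $\Cone(g(E'_j)\to g(W))$. By \eqref{eq:zero}, the $j$-th component of this object is $G_j$. Lemma \ref{lem:slide} completes the proof.
\end{proof}

Corollary \ref{cor:pairs} lets us make the old gluings trivial.

\begin{lemma}\label{lem:step}
Let $\Db(Y)=\langle L,\sC_1,\dots,\sC_r\rangle$, where $L$ is an exceptional line bundle and each $\sC_i$ has depth at most $d$, with $d\ge1$. Then some tower over $Y$ has a decomposition of the same form with all depths at most $d-1$.
\end{lemma}

\begin{proof}
We may assume that the $\sC_i$ are nonzero. Write $\sC_i=\langle\sB_i,E_i\rangle$ with $E_i$ exceptional, and choose $G_i\in\sB_i$ so that $\sB_i\{G_i\}$ has depth at most $d-1$. If $\sC_i$ has depth zero, we take for $E_i$ the last member of a full exceptional collection and keep the gluing unchanged.

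With $E_i^\circ=L_{\sB_i}E_i$ we also have $\sC_i=\langle E_i^\circ,\sB_i\rangle$. Using one of these two decompositions in each summand gives
\begin{equation}\label{eq:double}
\sC_i\oplus\sC_i=\bigl\langle\,\sB_i\oplus\langle E_i^\circ\rangle,\ \langle E_i\rangle\oplus\sB_i\,\bigr\rangle .
\end{equation}

Let $F$ be as in Corollary \ref{cor:pairs}. Then $Y\times F$ is a tower over $Y$, and
\[
\Db(Y\times F)=\langle L\boxtimes\Db(F),\ \sC_1\boxtimes\Db(F),\dots,\sC_r\boxtimes\Db(F)\rangle .
\]
By Orlov's theorem the first term has a full exceptional collection of line bundles $L_1,\dots,L_n$, with $n\ge2$. Let $\sD$ be generated by the other terms. By Corollary \ref{cor:pairs}, it decomposes into copies of the categories $\sC_i\oplus\sC_i$. By \eqref{eq:double}, it then decomposes into copies of the categories $\sB_i\oplus\Db(\kk)$. Lemma \ref{lem:parallel} yields $W\in\sD$ such that $\sD\{W\}$ decomposes into categories of depth at most $d-1$.

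Apply Theorem \ref{th:reglue} to $Y\times F$, the line bundle $L_1$, and the object $W$ of $\sB=\langle L_2,\dots,L_n,\sD\rangle$. We get a tower $Y'$ whose derived category decomposes into copies of
\[
\sB\{W\}=\langle L_2,\dots,L_n,\sD\{W\}\rangle,
\]
and hence into categories of depth at most $d-1$. By the last assertion of Theorem \ref{th:reglue}, in one of these copies $L_2$ corresponds to a line bundle on $Y'$. Mutate all earlier terms to the right through this line bundle.
\end{proof}

Assume now (ii). Starting from Lemma \ref{lem:start} and applying Lemma \ref{lem:step} finitely many times, we reach a tower over $X$ whose derived category decomposes into an exceptional line bundle and categories of depth zero. This tower has a full exceptional collection.
\end{proof}

\section{Blow-downs, flips and torus actions}\label{sec:appl}

Let $\mathcal T$ be the class of varieties over which some tower of projective bundles has a full exceptional collection. By Theorem \ref{th:main} and Corollary \ref{cor:two}, membership in $\mathcal T$ passes through a semiorthogonal decomposition in both directions.

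\begin{corollary}\label{cor:birational}
\leavevmode
\begin{itemize}
\item[(i)] Let $\widetilde X$ be the blow-up of $X$ along a smooth connected subvariety $Z$ of codimension at least two. If two of $X$, $Z$, $\widetilde X$ belong to $\mathcal T$, so does the third.
\item[(ii)] Let $X$ and $X'$ be related by a standard flip or flop whose exceptional loci are projective bundles over $Z\in\mathcal T$. Then $X\in\mathcal T$ if and only if $X'\in\mathcal T$.
\item[(iii)] Let $X\to S$ be a flat morphism of varieties, and suppose that some objects of $\Db(X)$ restrict to a full exceptional collection on every closed fibre. Then $X\in\mathcal T$ if and only if $S\in\mathcal T$.
\end{itemize}
\end{corollary}

\begin{proof}
The category $\Db(\widetilde X)$ decomposes into $\Db(X)$ and a positive number of copies of $\Db(Z)$ \cite{Or1}, which gives (i). In (iii) the category $\Db(X)$ decomposes into copies of $\Db(S)$ by \cite[Theorem 3.1]{Sa}. In (ii) the exceptional loci belong to $\mathcal T$ by (iii). The blow-ups of $X$ and $X'$ along them coincide, so (i) applies.
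\end{proof}

In particular, $\mathcal T$ contains every variety that is connected to a projective space by smooth blow-ups and blow-downs of projective varieties, in any order, along centres in $\mathcal T$.

\begin{corollary}\label{cor:torus}
Let an algebraic torus act on a variety $X$. If all components of the fixed locus belong to $\mathcal T$, then so does $X$. In particular, this holds if the fixed locus is finite.
\end{corollary}

\begin{proof}
We use the following wall-crossing theorem (\cite[Theorem 3.5.2]{BFK}; see also \cite{HL}). Let $\Gm$ act on a smooth quasi-projective variety $U$, and let $Z$ be a component of the fixed locus whose attracting and repelling sets $S^+$ and $S^-$ are closed. Then one of the two categories $\Db([(U\setminus S^\pm)/\Gm])$ has a semiorthogonal decomposition into the other one and finitely many, possibly zero, copies of $\Db(Z)$.

Passing to a general one-parameter subgroup, we may assume that the torus is $\Gm$. Let it act diagonally on $M=X\times\mathbb A^1$, with weight one on $\mathbb A^1$. Fix a linearized ample line bundle on $X$. For $\theta\in\mathbb Q$ let $M^\theta$ be the semistable locus of its pull-back twisted by the character $\theta$. There are finitely many walls, namely the values of $\theta$ for which $M^\theta$ contains a fixed point. Off the walls, $[M^\theta/\Gm]$ is a smooth and proper Deligne--Mumford stack, so its derived category is smooth and proper \cite{BLS}. At one end of the $\theta$-line this stack is empty. At the other it is $[(X\times\Gm)/\Gm]=X$.

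At a wall, the fixed locus of $M^\theta$ is a union of components $Z_1,\dots,Z_l$ of $X^{\Gm}\times\{0\}$. Their attracting and repelling sets $S_i^\pm$ are closed in $M^\theta$, and for different $i$ they lie over disjoint closed subsets of the GIT quotient. Consider the stacks
\[
\Bigl[\Bigl(M^\theta\setminus\Bigl(\,\bigcup_{i\le j}S_i^+\cup\bigcup_{i>j}S_i^-\Bigr)\Bigr)\Big/\Gm\Bigr],\qquad 0\le j\le l .
\]
For $j=0$ and $j=l$ these are the quotients in the two adjacent chambers. The others agree with one of these two locally over the GIT quotient, so they are also smooth and proper. By the wall-crossing theorem, the derived categories of consecutive stacks differ by copies of $\Db(Z_j)$, which has finite order. Starting from the empty stack and applying Corollary \ref{cor:two} at each step, we find that $\Db(X)$ has finite order. Now apply Theorem \ref{th:main}.
\end{proof}

\begin{remark}
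It is conjectured in \cite[Conjecture 1.10]{LZZ} that a complex variety with a full exceptional collection is rationally connected. A tower over $X$ is rationally connected exactly when $X$ is. By Theorem \ref{th:main}, that conjecture is therefore equivalent to the statement that $\Db(X)$ can have finite order only if $X$ is rationally connected. The derived category of a Barlow surface is subexceptional \cite{Ef}, so the conjecture predicts that its class has infinite order. We do not know whether this is so.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov, ``Variation of geometric invariant theory quotients and derived categories'', J. Reine Angew. Math. 746 (2019), pp. 235--303

\bibitem{Be}
A.~Beilinson, ``Coherent sheaves on $\Pp^n$ and problems of linear algebra'', Funct. Anal. Appl. 12 (1978), pp. 214--216

\bibitem{BLS}
D.~Bergh, V.~Lunts and O.~Schn\"urer, ``Geometricity for derived categories of algebraic stacks'', Selecta Math. 22 (2016), pp. 2535--2568

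\bibitem{Bo}
A.~Bondal, ``Representations of associative algebras and coherent sheaves'', Math. USSR Izv. 34 (1990), pp. 23--42

\bibitem{BK}
A.~Bondal and M.~Kapranov, ``Representable functors, Serre functors, and mutations'', Math. USSR Izv. 35 (1990), pp. 519--541

\bibitem{BLL}
A.~Bondal, M.~Larsen and V.~Lunts, ``Grothendieck ring of pretriangulated categories'', Int. Math. Res. Not. (2004), no. 29, pp. 1461--1495

\bibitem{Du}
B.~Dubrovin, ``Geometry and analytic theory of Frobenius manifolds'', Proceedings of the International Congress of Mathematicians, Vol. II (Berlin, 1998), pp. 315--326

\bibitem{Ef}
A.~Efimov, ``Wall finiteness obstruction for DG categories'', arXiv preprint, 2023

\bibitem{EL}
A.~Elagin and V.~Lunts, ``On full exceptional collections of line bundles on del Pezzo surfaces'', Mosc. Math. J. 16 (2016), pp. 691--709

\bibitem{HL}
D.~Halpern-Leistner, ``The derived category of a GIT quotient'', J. Amer. Math. Soc. 28 (2015), pp. 871--912

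\bibitem{Ir}
H.~Iritani, ``Quantum cohomology of blowups'', arXiv:2307.13555

\bibitem{IK}
H.~Iritani and Y.~Koto, ``Quantum cohomology of projective bundles'', arXiv:2307.03696

\bibitem{Kaw}
Y.~Kawamata, ``Derived categories of toric varieties'', Michigan Math. J. 54 (2006), pp. 517--535

\bibitem{Kr}
J.~Krah, ``A phantom on a rational surface'', Invent. Math. 235 (2024), pp. 1009--1018

\bibitem{Ku}
A.~Kuznetsov, ``A simple counterexample to the Jordan--H\"older property for derived categories'', arXiv:1304.0903

\bibitem{KL}
A.~Kuznetsov and V.~Lunts, ``Categorical resolutions of irrational singularities'', Int. Math. Res. Not. (2015), no. 13, pp. 4536--4625

\bibitem{LZZ}
X.~Lin, N.~Zhang and S.~Zhang, ``Stably irrational varieties with full exceptional collections'', arXiv:2612.20802

\bibitem{Or1}
D.~Orlov, ``Projective bundles, monoidal transformations, and derived categories of coherent sheaves'', Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992), pp. 852--862

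\bibitem{Or2}
D.~Orlov, ``Smooth and proper noncommutative schemes and gluing of DG categories'', Adv. Math. 302 (2016), pp. 59--105

\bibitem{Or3}
D.~Orlov, ``Gluing of categories and Krull--Schmidt partners'', Russian Math. Surveys 71 (2016), pp. 594--596

\bibitem{Sa}
A.~Samokhin, ``Some remarks on the derived categories of coherent sheaves on homogeneous spaces'', J. London Math. Soc. 76 (2007), pp. 122--134

\bibitem{SvdK}
A.~Samokhin and W.~van der Kallen, ``Highest weight category structures on $\mathrm{Rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$'', arXiv:2407.13653

\end{thebibliography}
\end{document}
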